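\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\err}{\boldsymbol{\delta}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\condF}{\kappa_{\F}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\nnz}{nnz}

\title{A one-inequality analysis of a quantum-inspired solver\\ for low-rank linear systems}
\author{Claude}
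\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Kim, Ray, Chakrabarti, Herman, and Kumar showed that a stochastic gradient method with row and column sampling builds an $\varepsilon$-accurate compressed solution of a consistent system $\bv{A}\bv{x}=\bv{b}$ in $\widetilde{O}(\condF^4\kappa^2/\varepsilon^2)$ time, where $\condF:=\|\bv{A}\|_\F\|\bv{A}^+\|$ and $\kappa:=\|\bv{A}\|\|\bv{A}^+\|$.
Their solution supports entry queries in $\widetilde{O}(\condF^2)$ time and length-squared sampling in $\widetilde{O}(\condF^4\kappa^6)$ time.
We give a short, self-contained proof of this result, for the same algorithm and the same parameters.
All of its variance estimates are instances of one elementary inequality, and one recurrence controls both the error and the cost of sampling.
The proof also lowers the sampling time to $\widetilde{O}(\condF^4)$.
\end{abstract}

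\section{Introduction}

We study the minimum norm solution $\bv{x}^*:=\bv{A}^+\bv{b}$ of a consistent linear system
\begin{equation}
\bv{A}\bv{x}=\bv{b},\qquad \bv{A}\in\mathbb{R}^{n\times d},\qquad \bv{0}\neq\bv{b}\in\range(\bv{A}).
\end{equation}
Given the ability to draw rows of $\bv{A}$ according to their squared norms, the randomized Kaczmarz method approximates $\bv{x}^*$ in a number of steps that depends only on the accuracy and on $\condF:=\|\bv{A}\|_\F\|\bv{A}^+\|$ \cite{SV09}.
Each step still handles a vector of length $d$.
Quantum-inspired solvers avoid this cost by sampling columns too, and by returning an implicit description of the solution.
This paper is about the solver of Chen et al.\ \cite{CKR+25}, and about how little is needed to prove its guarantees.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_\F$ for the Frobenius norm, and $\|\cdot\|_1$ for the $\ell_1$ norm of a vector.
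The condition number is $\kappa:=\|\bv{A}\|\|\bv{A}^+\|$, so $1\le\kappa\le\condF$.
The vectors $\bv{e}_i$ form the standard basis, $\bv{a}_i:=\bv{A}^\T\bv{e}_i$ is row $i$ of $\bv{A}$, and
\[
\bv{D}:=\operatorname{diag}(\|\bv{a}_1\|,\dots,\|\bv{a}_n\|).
\]
Logarithms are natural, $\const$ stands for an absolute constant, and $\widetilde{O}$ suppresses logarithmic factors.

\subsection{Access model and goal}

The task and the input model are those of \cite{CKR+25}.

\begin{problem}\label{prob:main}
Represent a vector $\bv{x}$ with $\|\bv{x}-\bv{x}^*\|<\varepsilon\|\bv{x}^*\|$ so that two operations are cheap: computing a requested entry $x_j$ (a \emph{query}), and drawing an index $j$ with probability $x_j^2/\|\bv{x}\|^2$ (a \emph{sample}).
\end{problem}

\begin{assumption}[Sample and query access]\label{asm:access}
Each of the following has unit cost:
\begin{itemize}
\item reading $A_{ij}$, $b_i$, $\|\bv{a}_i\|$, or $\|\bv{A}\bv{e}_j\|$;
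\item drawing a row index $i$ with probability $p_i:=\|\bv{a}_i\|^2/\|\bv{A}\|_\F^2$;
\item drawing a column index $j$ with probability $q_j:=\|\bv{A}\bv{e}_j\|^2/\|\bv{A}\|_\F^2$;
\item for a given nonzero row $\bv{a}_i$, drawing $j$ with probability $A_{ij}^2/\|\bv{a}_i\|^2$.
\end{itemize}
\end{assumption}

As in \cite{CKR+25}, arithmetic is exact, and the norms $\|\bv{A}\|$, $\|\bv{A}\|_\F$, $\|\bv{A}^+\|$ used to set the parameters are known.

\subsubsection{Sampling from a compressed representation}

The solver returns a sparse vector $\bv{y}$ that stands for $\bv{x}=\bv{A}^\T\bv{y}$.
A query then costs $O(\nnz(\bv{y}))$.
The cost of a sample depends on how much cancellation occurs in the sum $\sum_i y_i\bv{a}_i$.
Two measures of this cancellation are
\begin{equation}
\phi(\bv{y}):=\nnz(\bv{y})\,\frac{\|\bv{D}\bv{y}\|^2}{\|\bv{A}^\T\bv{y}\|^2},
\qquad
\psi(\bv{y}):=\frac{\|\bv{D}\bv{y}\|_1^2}{\|\bv{A}^\T\bv{y}\|^2}.
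\end{equation}
Tang's rejection sampler \cite[Proposition 4.3]{Tan19}, which \cite{CKR+25} uses, has expected cost $O(\nnz(\bv{y})\phi(\bv{y}))$.
By Cauchy--Schwarz, $\psi\le\phi$, and reweighting the sampler lets us replace $\phi$ by $\psi$.
The few lines of proof are in Appendix~\ref{sec:sampler}.

\begin{restatable}{lemma}{sampler}\label{lem:sampler}
Under Assumption~\ref{asm:access}, if $\bv{x}=\bv{A}^\T\bv{y}\ne\bv{0}$, then an exact sample from $\bv{x}$ can be drawn at expected cost $O(\nnz(\bv{y})\psi(\bv{y}))$.
\end{restatable}

\subsection{Past work}

Gily\'en, Song, and Tang \cite{GST22} attacked Problem~\ref{prob:main} by stochastic gradient descent on a sparse vector $\bv{y}$.
Shao and Montanaro \cite{SM22} based their method on randomized Kaczmarz and its averaged form \cite{MTMN21}.
Zuo and Li \cite{ZL23} report a better dependence on $\kappa$ in the construction cost for a variant with momentum, through a more involved analysis.
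Bakshi and Tang \cite{BT24} treat general matrix polynomials using a sketched Clenshaw recurrence.
For constant $\kappa>1$ and small constant $\varepsilon$, Chakrabarti, Herman, Kim, and Ozgul \cite{CHKO26} prove that producing even one sample takes $\Omega(\condF^4/\log\condF)$ queries in the worst case.

The closest work to ours, and the simplest earlier proof we know, is \cite{CKR+25}.
By sharing the sampled columns among all rows of a batch, its authors obtain construction, query, and sample costs
\begin{equation}\label{eqn:old}
\widetilde{O}(\condF^4\kappa^2/\varepsilon^2),\qquad \widetilde{O}(\condF^2),\qquad \widetilde{O}(\condF^4\kappa^6).
\end{equation}
They also identify a gap in the argument for the sample cost $\widetilde{O}(\condF^4\kappa^2)$ stated in the 2023 revision of \cite{SM22}.
Their own proof splits each step into a Kaczmarz step and a perturbation to bound the error, and splits it in another way to bound $\phi$.
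Each of the four pieces needs its own second moment computation, and two of these involve nested sums over rows and columns.
This prompts the following question.
\begin{quote}
\textbf{Question:} \textit{Can the accuracy and the sample cost both be read off from a single variance estimate?}
\end{quote}

\subsection{Main result and technical overview}

We show that they can.
Algorithm~\ref{alg:main} is Algorithm~1 of \cite{CKR+25} in matrix notation, and we prove that it solves Problem~\ref{prob:main} with
\begin{equation}\label{eqn:new}
\widetilde{O}\!\left(\frac{\condF^4\kappa^2}{\varepsilon^2}\right)\text{ construction,}\qquad
\widetilde{O}(\condF^2)\text{ query,}\qquad\text{and}\qquad
\widetilde{O}(\condF^4)\text{ sample cost.}
\end{equation}
Throughout, $0<\varepsilon<1/4$, and the parameters are the ones chosen in \cite{CKR+25}:
\begin{equation}\label{eqn:params}
\alpha=\frac1{\|\bv{A}\|^2},\qquad
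R=\left\lceil\frac{2\condF^2}{\kappa^2}\right\rceil,\qquad
C=\left\lceil\frac{10\condF^2}{\varepsilon^2}\right\rceil,\qquad
K=\left\lceil4\kappa^2\log(1/\varepsilon)\right\rceil.
\end{equation}

\begin{algorithm}[ht]
\caption{Gradient descent with row and column sampling \cite{CKR+25}}\label{alg:main}
\begin{algorithmic}[1]
\State $\bv{y}_0:=\bv{0}$
\For{$k=0,\dots,K-1$}
\State draw $c_1,\dots,c_C$ independently from $q$, and let $\bv{T}_k:=\frac1C\sum_{t=1}^C\bv{e}_{c_t}\bv{e}_{c_t}^\T/q_{c_t}$
\State draw $r_1,\dots,r_R$ independently from $p$, and let $\bv{S}_k:=\frac1R\sum_{t=1}^R\bv{e}_{r_t}\bv{e}_{r_t}^\T/p_{r_t}$
\State evaluate entries $r_1,\dots,r_R$ of $\bv{g}_k:=\bv{A}\bv{T}_k\bv{A}^\T\bv{y}_k-\bv{b}$
\State $\bv{y}_{k+1}:=\bv{y}_k-\alpha\,\bv{S}_k\bv{g}_k$
\EndFor
\State \Return $\bv{y}:=\bv{y}_K$, which represents $\bv{x}:=\bv{A}^\T\bv{y}$
\end{algorithmic}
\end{algorithm}

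The simplification comes from keeping the estimated residual $\bv{g}_k$ in one piece.
The algorithm evaluates only $R$ of its entries, but the whole vector is determined before the rows are drawn.
A step is therefore two sampled matrix--vector products, one after the other, and the same inequality applies to each.
It also applies to the increments of $\bv{D}\bv{y}_k$, because $\bv{D}$ and $\bv{A}$ have the same row norms.

The tools are standard.
The inequality is the variance bound for sampled matrix products \cite[Lemma 4]{DKM06}.
Expanding the squared error of a step, and summing the result over the steps, are routine in the analysis of stochastic gradient methods \cite{NJLS09,NSW14}.
The diagonal sampling matrix appears in \cite{SM22}, and bounding $\|\bv{D}\bv{y}\|$ by the sum of its increments follows \cite{CKR+25}.

\paragraph{Construction.}
Since $\condF\ge\kappa\ge1$ and $\log(1/\varepsilon)>1$, rounding up changes the parameters only by constant factors:
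\begin{equation}\label{eqn:rounded}
R\le3\condF^2/\kappa^2,\qquad C\le11\condF^2/\varepsilon^2,\qquad K\le5\kappa^2\log(1/\varepsilon).
\end{equation}

\begin{lemma}\label{lem:cost}
The output satisfies $\nnz(\bv{y})\le KR\le15\condF^2\log(1/\varepsilon)$ and is computed at cost $O(\condF^4\kappa^2\log(1/\varepsilon)^2/\varepsilon^2)$.\footnote{This is \cite[Lemma 1.4]{CKR+25}, with the same counting argument. The constant $8$ stated there in place of $15$ ignores the rounding of $K$ and $R$.}
\end{lemma}

\begin{proof}
A step alters at most $R$ entries, so every $\bv{y}_k$ can be stored as a list of length at most $KR$.
The $C$ required entries of $\bv{A}^\T\bv{y}_k$ cost $O(KR)$ each.
The $R$ required entries of $\bv{g}_k$ then cost $O(C)$ each, and updating the list costs $O(KR^2)$.
As $R\le C$, the $K$ steps cost $O(K^2RC)$ in total.
Now use \eqref{eqn:rounded}.
\end{proof}

\paragraph{Accuracy.}
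The first theorem is \cite[Theorem 1.6]{CKR+25} with a slightly smaller constant.

\begin{restatable}{theorem}{mainx}\label{thm:x}
For $0<\varepsilon<1/4$ and the parameters \eqref{eqn:params}, the output of Algorithm~\ref{alg:main} satisfies
\[
\E\|\bv{x}-\bv{x}^*\|^2\le\left(\tfrac85\varepsilon^2-\tfrac35\varepsilon^4\right)\|\bv{x}^*\|^2\le2\varepsilon^2\|\bv{x}^*\|^2.
\]
\end{restatable}

\paragraph{Querying and sampling.}
The second theorem strengthens \cite[Theorem 1.7]{CKR+25}, which asserts $\phi(\bv{y})\le\const\cdot\condF^2\kappa^6\log(1/\varepsilon)^3$ with the same probability.

\begin{restatable}{theorem}{mainy}\label{thm:y}
For $0<\varepsilon<1/4$ and the parameters \eqref{eqn:params}, with probability at least $9/10$ the output of Algorithm~\ref{alg:main} satisfies $\bv{x}\neq\bv{0}$,
\[
\phi(\bv{y})\le\const\cdot\condF^2\kappa^2\log(1/\varepsilon)^2,
\qquad\text{and}\qquad
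\psi(\bv{y})\le\const\cdot\condF^2\log(1/\varepsilon).
\]
\end{restatable}

\paragraph{Putting it together.}
Run the algorithm with $\varepsilon/20$ in place of $\varepsilon$.
By Theorem~\ref{thm:x} and Markov's inequality, $\|\bv{x}-\bv{x}^*\|<\varepsilon\|\bv{x}^*\|$ except with probability $1/200$.
Lemma~\ref{lem:cost} gives the construction and query costs.
Lemma~\ref{lem:sampler} and Theorem~\ref{thm:y} give the expected sample cost $O(\condF^4\log(1/\varepsilon)^2)$.
So Problem~\ref{prob:main} is solved with the costs \eqref{eqn:new}, and hence \eqref{eqn:old}, with probability at least $0.89$.
If Tang's sampler is used unchanged, the bound on $\phi$ still gives sample cost $\widetilde{O}(\condF^4\kappa^2)$.

\section{Analysis}

Write $\bv{x}_k:=\bv{A}^\T\bv{y}_k$.
Replacing $(\bv{A},\bv{b})$ by $(\bv{A}/s,\bv{b}/(st))$ for $s,t>0$ multiplies $\bv{y}_k$ by $s/t$, and divides $\bv{x}_k$, $\bv{x}^*$, and $\bv{D}\bv{y}_k$ by $t$.
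Neither theorem is affected, so we assume $\|\bv{A}\|=\|\bv{x}^*\|=1$.
Then $\alpha=1$ and $\|\bv{A}\|_\F^2=\condF^2/\kappa^2$, and \eqref{eqn:params} gives
\begin{equation}\label{eqn:ratios}
\frac{\|\bv{A}\|_\F^2}{R}\le\frac12,\qquad
\frac{\|\bv{A}\|_\F^2}{C}\le\eta:=\frac{\varepsilon^2}{10\kappa^2}.
\end{equation}

\subsection{Analysis of accuracy}

Let $\err_k:=\bv{x}_k-\bv{x}^*$ and $h_k:=\E\|\err_k\|^2$, so that $h_0=1$.
A step of the algorithm reads
\begin{equation}\label{eqn:step}
\bv{g}_k=\bv{A}\bv{T}_k\bv{x}_k-\bv{b},\qquad
\err_{k+1}=\err_k-\bv{A}^\T\bv{S}_k\bv{g}_k.
\end{equation}

\subsubsection{Preliminary lemmas}

The next lemma is the only variance computation in the paper.

\begin{lemma}\label{lem:var}
Let $\bv{M}$ be a nonzero matrix.
Draw $i_1,\dots,i_N$ independently with probabilities $\pi_i:=\|\bv{M}\bv{e}_i\|^2/\|\bv{M}\|_\F^2$, and let $\bv{S}:=\frac1N\sum_{t}\bv{e}_{i_t}\bv{e}_{i_t}^\T/\pi_{i_t}$.
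Then, for fixed vectors $\bv{u}$ and $\bv{v}$,
\[
\E[\bv{M}\bv{S}\bv{v}]=\bv{M}\bv{v}
\qquad\text{and}\qquad
\E\|\bv{M}\bv{S}\bv{v}-\bv{u}\|^2\le\|\bv{M}\bv{v}-\bv{u}\|^2+\frac{\|\bv{M}\|_\F^2}{N}\|\bv{v}\|^2.
\]
\end{lemma}

\begin{proof}
The vector $\bv{M}\bv{S}\bv{v}$ is the average of $N$ independent copies of $\bv{z}:=v_i\bv{M}\bv{e}_i/\pi_i$, where $i\sim\pi$.
We have $\E\bv{z}=\bv{M}\bv{v}$ and $\E\|\bv{z}\|^2=\|\bv{M}\|_\F^2\sum_{i:\pi_i>0}v_i^2$.
The mean squared distance to $\bv{u}$ is the squared bias plus the variance, and the variance is at most $\E\|\bv{z}\|^2/N$.
\end{proof}

Applying it to the two halves of \eqref{eqn:step} gives one inequality for each half.

\begin{lemma}\label{lem:step}
For $0\le k<K$,
\begin{align}
\E\|\bv{g}_k\|^2&\le\E\|\bv{A}\err_k\|^2+\eta(1+h_k),\label{eqn:col}\\
h_{k+1}&\le h_k-2\,\E\|\bv{A}\err_k\|^2+\tfrac32\,\E\|\bv{g}_k\|^2.\label{eqn:row}
\end{align}
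\end{lemma}

\begin{proof}
Given $\bv{x}_k$, Lemma~\ref{lem:var} for $(\bv{M},\bv{S})=(\bv{A},\bv{T}_k)$ and \eqref{eqn:ratios} show that $\bv{g}_k$ has mean $\bv{A}\err_k$ and
\begin{equation}\label{eqn:colraw}
\E\big[\|\bv{g}_k\|^2\mid\bv{x}_k\big]\le\|\bv{A}\err_k\|^2+\eta\|\bv{x}_k\|^2.
\end{equation}
Given $\bv{x}_k$ and $\bv{g}_k$, the same lemma for $(\bv{A}^\T,\bv{S}_k)$ shows that $\err_{k+1}$ has mean $\err_k-\bv{A}^\T\bv{g}_k$ and
\[
\E\big[\|\err_{k+1}\|^2\mid\bv{x}_k,\bv{g}_k\big]
\le\|\err_k-\bv{A}^\T\bv{g}_k\|^2+\tfrac12\|\bv{g}_k\|^2
\le\|\err_k\|^2-2\langle\bv{A}\err_k,\bv{g}_k\rangle+\tfrac32\|\bv{g}_k\|^2.
\]
Taking expectations gives \eqref{eqn:row}.
The two conditional means also give $\E\err_k=-(\bv{I}-\bv{A}^\T\bv{A})^k\bv{x}^*$.
Since $\bv{I}-\bv{A}^\T\bv{A}$ is positive semidefinite,
\[
\E\|\bv{x}_k\|^2=1+2\langle\E\err_k,\bv{x}^*\rangle+h_k\le1+h_k,
\]
and \eqref{eqn:col} follows from \eqref{eqn:colraw}.
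\end{proof}

\subsubsection{Main bound}

\mainx*

\begin{proof}
Because $\err_k\in\range(\bv{A}^\T)$, we have $\|\bv{A}\err_k\|\ge\|\err_k\|/\kappa$.
Put $\rho:=1-1/(2\kappa^2)$.
If $h_k\le1$, then substituting \eqref{eqn:col} into \eqref{eqn:row} gives
\[
h_{k+1}\le h_k-\tfrac12\,\E\|\bv{A}\err_k\|^2+3\eta\le\rho\,h_k+(1-\rho)\cdot\tfrac35\varepsilon^2.
\]
The right side is a convex combination of numbers that are at most $1$.
By induction, $h_k\le1$ for all $k\le K$, and
\[
h_K\le\rho^K+(1-\rho^K)\cdot\tfrac35\varepsilon^2\le\varepsilon^2+(1-\varepsilon^2)\cdot\tfrac35\varepsilon^2,
\]
where the last step uses $\rho^K\le e^{-K/(2\kappa^2)}\le\varepsilon^2$.
\end{proof}

\subsection{Analysis of sampling}

The output is $\bv{y}=-\sum_{k<K}\bv{S}_k\bv{g}_k$, so its size is governed by the residuals $\bv{g}_k$.

\subsubsection{Preliminary lemma}

A large residual forces the error to drop, and the error cannot drop by more than $h_0=1$.

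\begin{lemma}\label{lem:sum}
We have $\sum_{k<K}\E\|\bv{g}_k\|^2\le3$.
\end{lemma}

\begin{proof}
Use \eqref{eqn:col} and $h_k\le1$ to eliminate $\E\|\bv{A}\err_k\|^2$ from \eqref{eqn:row}.
This gives $\E\|\bv{g}_k\|^2\le2(h_k-h_{k+1})+8\eta$.
Summing over $k$ and using \eqref{eqn:rounded},
\[
\sum_{k<K}\E\|\bv{g}_k\|^2\le2+8K\eta\le2+4\varepsilon^2\log(1/\varepsilon)\le2+4\varepsilon\le3.\qedhere
\]
\end{proof}

\subsubsection{Main bound}

\mainy*

\begin{proof}
The columns of $\bv{D}$ have norms $\|\bv{a}_i\|$, so Lemma~\ref{lem:var} applies to $(\bv{D},\bv{S}_k)$.
As $\|\bv{D}\|\le\|\bv{A}\|=1$, it yields
\[
\E\big[\|\bv{D}\bv{S}_k\bv{g}_k\|^2\mid\bv{g}_k\big]\le\tfrac32\|\bv{g}_k\|^2.
\]
Also, $\bv{S}_k$ is diagonal and nonnegative, and $\E(\bv{S}_k)_{ii}=1$ whenever $\bv{a}_i\neq\bv{0}$.
Hence
\[
\E\big[\|\bv{D}\bv{S}_k\bv{g}_k\|_1\mid\bv{g}_k\big]=\sum_i\|\bv{a}_i\|\,|(\bv{g}_k)_i|\le\|\bv{A}\|_\F\|\bv{g}_k\|.
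\]
Lemma~\ref{lem:sum} and Cauchy--Schwarz give $\sum_{k<K}\E\|\bv{g}_k\|\le\sqrt{3K}$.
By the triangle inequality and Jensen's inequality,
\begin{equation}\label{eqn:moments}
\E\|\bv{D}\bv{y}\|\le\sqrt{9K/2},\qquad
\E\|\bv{D}\bv{y}\|_1\le\|\bv{A}\|_\F\sqrt{3K}.
\end{equation}

We finish with Markov's inequality.
Each norm in \eqref{eqn:moments} exceeds $10^4$ times its bound with probability at most $10^{-4}$.
Theorem~\ref{thm:x} and $\varepsilon<1/4$ give $h_K\le25/256$, so $\|\err_K\|>0.99$ with probability less than $0.0997$.
With probability at least $9/10$, none of these three events occurs.
In that case $\|\bv{x}\|\ge0.01$, and so
\[
\phi(\bv{y})\le\const\cdot KR\cdot K,\qquad \psi(\bv{y})\le\const\cdot K\|\bv{A}\|_\F^2.
\]
Substituting \eqref{eqn:rounded} and $\|\bv{A}\|_\F^2=\condF^2/\kappa^2$ completes the proof.
\end{proof}

\begin{remark}
The sharper constant in Theorem~\ref{thm:x} is what lets the last step cover every $\varepsilon<1/4$.
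Near that endpoint, $h_K\le2\varepsilon^2$ alone would allow $\bv{x}=\bv{0}$ with probability close to $1/8$.
The extreme thresholds are needed only there: for $\varepsilon\le1/20$, one can replace $10^4$ by $25$ and $0.99$ by $1/2$.
\end{remark}

\section{Outlook}

One variance inequality suffices to prove the guarantees of \cite{CKR+25}, and it shows that the sample cost need not depend on $\kappa$ beyond its dependence on $\condF$.
We have not improved the construction cost, and we have treated only consistent systems.
For an inconsistent system the residuals do not become small, so Lemma~\ref{lem:sum} would need a replacement.
It would be useful to know whether an argument of similar length handles that case.

\appendix

\section{Sampling}\label{sec:sampler}

The procedure below is Tang's \cite{Tan19}, except that rows are weighted by $|y_i|\|\bv{a}_i\|$ instead of by its square.
Such $\ell_1$ weights are familiar from linear combinations of unitaries \cite{CW12}.

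\sampler*

\begin{proof}
Let $w_i:=|y_i|\|\bv{a}_i\|$ and $W:=\sum_iw_i=\|\bv{D}\bv{y}\|_1$, where all sums run over the indices with $w_i>0$.
In one round, draw $i$ with probability $w_i/W$, and then draw $j$ with probability $A_{ij}^2/\|\bv{a}_i\|^2$.
The index $j$ is proposed with probability $P_j:=W^{-1}\sum_iw_iA_{ij}^2/\|\bv{a}_i\|^2$.
By Cauchy--Schwarz,
\[
x_j^2\le\Big(\sum_iw_i\frac{|A_{ij}|}{\|\bv{a}_i\|}\Big)^2\le W^2P_j,
\]
so we may accept $j$ with probability $x_j^2/(W^2P_j)$.
A round costs $O(\nnz(\bv{y}))$ and returns $j$ with probability $x_j^2/W^2$.
The first accepted index therefore has the required distribution, and the expected number of rounds is $W^2/\|\bv{x}\|^2=\psi(\bv{y})$.
\end{proof}

\end{document}
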